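\documentclass[dvipsnames]{amsart}
\usepackage{ytableau,amsthm,amssymb,amsmath,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PSVT}{\mathrm{PSVT}}
\newcommand{\BBB}{\mathsf{B}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\HHH}{\mathsf{H}}
\newcommand{\MM}{\mathcal{M}}

\colorlet{hookone}{cyan!30}
\colorlet{hooktwo}{yellow!50}
\colorlet{hookthree}{red!30}

\title{Degrees of $P$-Grothendieck polynomials by counting along hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pechenik and St.~Denis's formula for the degrees of $P$-Grothendieck polynomials, using only the definition of a shifted set-valued tableau. The upper bound comes from covering the shifted diagram by hooks and counting the entries on each hook. The lower bound comes from one explicit tableau, which also answers their question of describing tableaux of maximum degree for arbitrary shapes. The same two counts recover their formula for the degrees of symmetric Grothendieck polynomials.
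\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The degrees of \emph{Grothendieck polynomials} have been studied intensively since J.~Rajchgot, Y.~Ren, C.~Robichaux, A.~St.~Dizier, and A.~Weigandt \cite{RRR} showed that they determine the \emph{Castelnuovo--Mumford regularity} of matrix Schubert varieties. Several formulas for these degrees are now available in ``type A'' (e.g., \cite{RRR,RRW,PSW,DMS}). Outside type A, one has the \emph{$P$-Grothendieck polynomials} $GP_{\lambda,n}$ of T.~Ikeda and H.~Naruse \cite{IN}, which represent $K$-theoretic Schubert classes on maximal orthogonal Grassmannians. O.~Pechenik and M.~St.~Denis \cite{PS} computed their degrees and applied the result to the regularity of certain Pfaffian varieties.

Our purpose is to give a short proof of their formula, which is the following.

\begin{theorem}[{\cite[Theorem~1.1]{PS}}]\label{main}
Let $\lambda$ be a nonempty strict partition with at most $n$ parts. Among the partitions contained in $\lambda$ whose parts differ pairwise by at least two, let $\Delta=(\Delta_1,\dots,\Delta_\ell)$ be the largest. Then
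\[
\deg(GP_{\lambda,n})=\begin{cases}
|\Delta|+2n\ell-\ell^2-\ell, & \text{if } \Delta_\ell>1;\\
|\Delta|+2n\ell-\ell^2-n, & \text{if } \Delta_\ell=1.
\end{cases}
\]
\end{theorem}

(The bound on the number of parts is implicit in \cite{PS}; without it, $GP_{\lambda,n}=0$.)

The proof in \cite{PS}, which is the only earlier one known to us, rests on three algorithms on tableaux. The first enlarges the shape by relabeling a ribbon, the second shrinks the shape by merging boxes along another ribbon, and the third pushes a tableau of shape $\Delta$ step by step to a normal form \cite[Lemmas~3.1, 3.3, and~3.7]{PS}. Each must be shown to produce a valid tableau without losing entries.

Our proof replaces these algorithms by two direct counts on the shape $\lambda$ itself. For the upper bound, we take an arbitrary tableau and treat its primed and unprimed entries separately. We count the unprimed entries along $\ell$ hooks that cover $\lambda$, and the primed entries along rows. When a hook ends on the main diagonal, the primed entries of that row can be counted with the hook at no extra cost. For the lower bound, we write down a tableau $\MM$ of shape $\lambda$ with the required number of entries. Such tableaux were asked for in \cite[Remark~3.8]{PS}.

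We use no result of \cite{PS}, but we owe two ideas to that paper. The vertical parts of our hooks are the columns down which its second algorithm slides entries, and $\MM$ generalizes the tableau of \cite[Definition~3.6]{PS}, which is the case $\lambda=\Delta$. Extremal tableaux also underlie the type A formulas of \cite{RRR,RRW}. In a related direction, J.~C.-A.~Chou \cite{Chou} has recently computed the degrees of symplectic Grothendieck polynomials, and with them the regularity of all skew-symmetric matrix Schubert varieties. His methods, based on Hecke atoms and on \cite{PSW}, are not needed here.

This paper is organized as follows. Section~\ref{sec:background} fixes notation. Section~\ref{degrees} proves Theorem~\ref{main}. Section~\ref{symdegrees} applies the same argument to symmetric Grothendieck polynomials.

\section{Background}\label{sec:background}

\subsection{Shifted diagrams and D-partitions}
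We draw diagrams in French notation and identify a strict partition $\lambda$ with its \emph{shifted diagram}, in which row $i$ has $\lambda_i$ boxes and is indented by $i-1$ spaces. We write $(i,j)$ for the $j$th box of row $i$. Thus $(i,j+1)$ is immediately to the right of $(i,j)$, while $(i+1,j-1)$ is immediately above it. The boxes with second coordinate $j$ form \emph{diagonal $j$}. Diagonal $1$ is the \emph{main diagonal}; its boxes have no boxes above them. Partitions are padded with zeros as needed.

As in \cite{PS}, a \emph{D-partition} is a partition whose nonzero parts differ pairwise by at least two. The largest D-partition $\Delta$ contained in $\lambda$ is found by making each part in turn as large as possible:
\begin{equation}\label{eq:greedy}
\Delta_1=\lambda_1,\qquad \Delta_i=\max\big(0,\min(\lambda_i,\Delta_{i-1}-2)\big)\quad\text{for } i\geq 2.
\end{equation}

\subsection{Tableaux and \texorpdfstring{$P$}{P}-Grothendieck polynomials}
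Let $\mathbb{S}$ be the alphabet $1'<1<2'<2<\dots<n'<n$. The letters $k'$ and $k$ both have \emph{value} $k$. We write $[a,b]$ for an interval of integers and $[a,b]_{\mathbb{S}}$ for an interval of $\mathbb{S}$.

\begin{definition}\label{ptabdef}
A \emph{$P$-shifted set-valued tableau} of shape $\lambda$ assigns a nonempty set $T(\BBB)\subseteq\mathbb{S}$ to each box $\BBB\in\lambda$, so that:
\begin{itemize}
\item if $\CCC$ is immediately right of $\BBB$, then $\max T(\BBB)\leq\min T(\CCC)$, with equality only for an unprimed letter;
\item if $\CCC$ is immediately above $\BBB$, then $\max T(\BBB)\leq\min T(\CCC)$, with equality only for a primed letter;
\item all entries on the main diagonal are unprimed.
\end{itemize}
The set of these tableaux is $\PSVT(\lambda,n)$. The \emph{degree} $d(T)$ is the total number of entries of $T$, and $c_k(T)$ is the number of entries of value $k$.
\end{definition}

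\begin{definition}[\cite{IN}]\label{pgrothendieckdef}
The \emph{$P$-Grothendieck polynomial} of $\lambda$ in the variables $x_1,\dots,x_n$ is
\[
GP_{\lambda,n}=\sum_{T\in\PSVT(\lambda,n)}\beta^{d(T)-|\lambda|}\,x_1^{c_1(T)}\cdots x_n^{c_n(T)},
\]
where $\beta\neq0$ is a parameter.
\end{definition}

Tableaux with the same monomial carry the same power of $\beta$, so nothing cancels and $\deg(GP_{\lambda,n})$ is the maximum of $d(T)$.

Entries weakly increase along any path of rightward and upward steps. They strictly increase along the main diagonal: if $k$ were in both $(i,1)$ and $(i+1,1)$, it would also fill the intermediate box $(i,2)$, directly below a $k$. Since the main diagonal is unprimed and no primed letter repeats in a row, we have the following.
\begin{equation}\label{eq:rows}
\parbox{0.85\linewidth}{\emph{Every entry of row $i$ is at least $i$. The primed entries of row $i$ have distinct values, all greater than $\max T(i,1)$. In particular, there are at most $n-i$ of them.}}
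\end{equation}

\section{Degrees of \texorpdfstring{$P$}{P}-Grothendieck polynomials and proof of Theorem~\ref{main}}\label{degrees}

Fix $\lambda$, $n$, $\Delta$, and $\ell$ as in Theorem~\ref{main}. We show that the maximum degree of a tableau in $\PSVT(\lambda,n)$ is
\begin{equation}\label{eq:N}
N\coloneqq|\Delta|+\sum_{i=1}^{\ell}(n-i)+\sum_{i\,:\,\Delta_i\geq2}(n-i).
\end{equation}
For $1\leq i\leq\ell$, call $\CCC_i=(i,\Delta_i)$ a \emph{corner}. The \emph{hook} $\HHH_i$ is the path of boxes that runs along row $i$ from $(i,1)$ to $\CCC_i$, and then straight up to the top of that column of $\lambda$. See Example~\ref{ex:hooks}.

\begin{lemma}\label{lem:cover}
The hooks cover $\lambda$. Each box $(r,1)\in\lambda$ with $\Delta_r\leq1$ is the last box of a hook.
\end{lemma}
\begin{proof}
The boxes of $\Delta$ are clearly covered. If $(i,j)\in\lambda\setminus\Delta$, then $\Delta_i<j\leq\lambda_i$, so \eqref{eq:greedy} gives $i\geq2$ and $\Delta_{i-1}\leq\Delta_i+2\leq j+1$. Hence the box $(i-1,j+1)$ below it is either a corner or again outside $\Delta$. Descending the column, we must reach a corner, whose hook contains $(i,j)$.

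If $\Delta_r\leq1$, then $(r,1)$ is a corner or lies outside $\Delta$. Either way, it is the top box of the column of a corner.
\end{proof}

\begin{lemma}\label{lem:upper}
Every $T\in\PSVT(\lambda,n)$ satisfies $d(T)\leq N$.
\end{lemma}
\begin{proof}
For $1\leq i\leq\ell$, form a word $w_i$ by reading the unprimed entries of $T$ along $\HHH_i$, taking those of each box in increasing order. If $\HHH_i$ ends at a box $(r,1)$ of the main diagonal, append the primed entries of row $r$ in increasing order.

By \eqref{eq:rows}, the values in $w_i$ lie in $[i,n]$ and weakly increase, and each appended letter has greater value than all letters before it. So two consecutive letters of equal value are copies of an unprimed letter $k$. They come from adjacent boxes of $\HHH_i$, since any box between them would also contain $k$, and these boxes are side by side, since $k$ is unprimed. The hook has $\Delta_i-1$ horizontal steps, each giving at most one such repetition. Therefore $w_i$ has length at most
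\[
(n-i+1)+(\Delta_i-1)=\Delta_i+(n-i).
\]

By Lemma~\ref{lem:cover}, any entry not read into these words is primed and lies in a row $i$ with $\Delta_i\geq2$. By \eqref{eq:rows}, such a row has at most $n-i$ primed entries. Adding up these bounds gives \eqref{eq:N}.
\end{proof}

\begin{example}\label{ex:hooks}
Let $\lambda=(6,5,3,2)$ and $n=5$, so that $\Delta=(6,4,2)$ and $N=30$. In the tableau below, the hooks $\HHH_1,\HHH_2,\HHH_3$ are shaded blue, yellow, and red, respectively.
\[
\ytableausetup{boxsize=.7cm}
\begin{ytableau}
\none & \none & \none & *(hookthree) 4 & *(hooktwo) 5'5\\
\none & \none & *(hookthree) 3 & *(hookthree) 34' & *(hooktwo) 45'\\
\none & *(hooktwo) 2 & *(hooktwo) 2 & *(hooktwo) 23' & *(hooktwo) 34' & *(hookone) 45\\
*(hookone) 1 & *(hookone) 1 & *(hookone) 1 & *(hookone) 12' & *(hookone) 23' & *(hookone) 34'
\end{ytableau}
\]
The words are $w_1=11112345$, $w_2=222345$, and $w_3=3345'$. The remaining seven entries are the primed entries of rows $1$, $2$, and $3$.
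\end{example}

To attain the bound, we use small letters inside $\Delta$, large letters outside $\Delta$, and everything in between at the corners.

\begin{definition}\label{maxtableau}
Let $h_j$ be the number of boxes of $\lambda$ on diagonal $j$. For $(i,j)\in\lambda$, let $U(i,j)$ be the letter of value $n-h_j+i$, primed exactly when $j\geq2$ and $h_{j-1}>h_j$. (This is the familiar filling of $\lambda$ by successive rims, of values $n,n-1,\dots$.) Define
\[
\MM(i,j)=\begin{cases}
\{i\}, & \text{if } j<\Delta_i;\\
[i,U(i,j)]_{\mathbb{S}}, & \text{if } j=\Delta_i\geq2;\\
[i,U(i,j)], & \text{if } j=\Delta_i=1;\\
\{U(i,j)\}, & \text{if } j>\Delta_i.
\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:lower}
We have $\MM\in\PSVT(\lambda,n)$ and $d(\MM)\geq N$.
\end{lemma}
\begin{proof}
First we check that $U$ is a tableau. Its values lie in $[1,n]$ because $i\leq h_j\leq n$, and its main diagonal is unprimed. For $j\geq2$, strictness of $\lambda$ gives $h_{j-1}-h_j\in\{0,1\}$. So if $U(i,j)=k$, then its left and upper neighbors (when present) have values $k$ and $k+1$, while if $U(i,j)=k'$, they have values $k-1$ and $k$. Both patterns are allowed.

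By \eqref{eq:rows}, $U(i,j)\geq i$, so each $\MM(i,j)$ is nonempty with entries at least $i$. The main diagonal of $\MM$ is unprimed. Now compare a box $(i,j)$ with a box $\BBB$ immediately to its right or above it. If $j<\Delta_i$, then $\MM(i,j)=\{i\}$, which is allowed to the left of any entries $\geq i$ and below any entries $\geq i+1$. If $j\geq\Delta_i$, then $\BBB\notin\Delta$, since $\Delta$ is a D-partition. In that case $\max\MM(i,j)=U(i,j)$ and $\MM(\BBB)=\{U(\BBB)\}$, so the required condition is inherited from $U$. Thus $\MM\in\PSVT(\lambda,n)$.

To count entries, \emph{attach} to the corner $\CCC_i$ the diagonals $\Delta_i$ and $\Delta_i-1$, omitting the latter if $\Delta_i=1$. No diagonal is attached to two corners. If $j=\Delta_i\geq2$, then $\MM(\CCC_i)$ has $1+2(n-h_j)$ letters when $h_{j-1}=h_j$, and one fewer when $h_{j-1}=h_j+1$. If $\Delta_i=1$, it has $1+(n-h_1)$ letters. In all cases,
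\[
|\MM(\CCC_i)|=1+\sum_{j\text{ attached to }\CCC_i}(n-h_j).
\]
A diagonal $j$ attached to $\CCC_i$ satisfies $\Delta_{i+1}<j\leq\Delta_i$, so exactly $h_j-i$ of its boxes lie outside $\Delta$. Hence, beyond one entry for each box of $\Delta$, every diagonal $j$ attached to $\CCC_i$ accounts for $(n-h_j)+(h_j-i)=n-i$ further entries of $\MM$. The total of these contributions is \eqref{eq:N}.
\end{proof}

\begin{example}
For $\lambda=(6,5,3,2)$ and $n=5$, we have $(h_1,\dots,h_6)=(4,4,3,2,2,1)$. Below are $U$ (left) and $\MM$ (right), with the corners shaded.
\[
\ytableausetup{boxsize=1cm}
\begin{ytableau}
\none & \none & \none & 5 & 5\\
\none & \none & 4 & *(hookthree) 4 & 5'\\
\none & 3 & 3 & 4' & *(hooktwo) 5' & 5\\
2 & 2 & 3' & 4' & 4 & *(hookone) 5'
\end{ytableau}
\qquad
\begin{ytableau}
\none & \none & \none & 5 & 5\\
\none & \none & 3 & *(hookthree) {\scriptstyle [3,4]_{\mathbb{S}}} & 5'\\
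\none & 2 & 2 & 2 & *(hooktwo) {\scriptstyle [2,5']_{\mathbb{S}}} & 5\\
1 & 1 & 1 & 1 & 1 & *(hookone) {\scriptstyle [1,5']_{\mathbb{S}}}
\end{ytableau}
\]
The corners of $\MM$ hold $8$, $6$, and $3$ entries, and there are $13$ other boxes, so $d(\MM)=30=N$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, $\deg(GP_{\lambda,n})=N$. If $\Delta_\ell>1$, both sums in \eqref{eq:N} equal $n\ell-\ell(\ell+1)/2$, so $N=|\Delta|+2n\ell-\ell^2-\ell$. If $\Delta_\ell=1$, the second sum loses only its last term $n-\ell$, so $N=|\Delta|+2n\ell-\ell^2-n$.
\end{proof}

\begin{remark}
It follows that $\MM$ has maximum degree in $\PSVT(\lambda,n)$ for every strict partition $\lambda$ with at most $n$ parts, which answers the question in \cite[Remark~3.8]{PS}.
\end{remark}

\section{Degrees of symmetric Grothendieck polynomials}\label{symdegrees}

In this section diagrams are unshifted, so that $(i,j)$ lies in row $i$ and column $j$. The \emph{symmetric Grothendieck polynomial} $G_{\lambda,n}$ is the generating function for fillings $T$ of $\lambda$ by nonempty subsets of $[1,n]$ that increase weakly along rows and strictly up columns, each taken with sign $(-1)^{d(T)-|\lambda|}$ \cite{Buch}. Its degree is again the maximum of $d(T)$. With no primes to consider, the argument of Section~\ref{degrees} becomes shorter still.

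\begin{theorem}[{\cite[Theorem~5.5]{PS}}]
Suppose the partition $\lambda$ has at most $n$ parts, and $\mu=(\mu_1,\dots,\mu_\ell)$ is the largest strict partition inside it. Then $\deg(G_{\lambda,n})=|\mu|+\ell n-\ell(\ell+1)/2$.
\end{theorem}
\begin{proof}
Define corners $\CCC_i=(i,\mu_i)$ and hooks $\HHH_i$ as before. If $(i,j)\in\lambda\setminus\mu$, then maximality of $\mu$ gives $i\geq2$ and $\mu_{i-1}\leq\mu_i+1\leq j$, so the box below is a corner or lies outside $\mu$. Hence the hooks cover $\lambda$. The entries along $\HHH_i$ lie in $[i,n]$, weakly increase, and repeat only across the $\mu_i-1$ horizontal steps. Therefore every tableau has degree at most $\sum_{i=1}^\ell(\mu_i+n-i)$, which is the stated number.

For the reverse inequality, let $h_j$ be the height of column $j$ of $\lambda$. Fill $(i,j)$ with $\{i\}$ if $j<\mu_i$, with $[i,n-h_j+i]$ if $j=\mu_i$, and with $\{n-h_j+i\}$ if $j>\mu_i$. As in Lemma~\ref{lem:lower}, this is a tableau, because $(i,j)\mapsto n-h_j+i$ is semistandard and any box right of or above a corner is outside $\mu$. The corner $\CCC_i=(i,j)$ has $n-h_j$ extra entries and $h_j-i$ boxes above it, so the degree is at least $|\mu|+\sum_{i=1}^\ell(n-i)$.
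\end{proof}

\end{document}
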